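\documentclass[11pt]{amsart}

\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mem}{\operatorname{Mem}}
\newcommand{\pos}[1]{\lVert #1\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{The Ordinals Needed for Total Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rewrite system is totally terminating if its rules decrease under a
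strictly monotone interpretation in some ordinal. Ferreira and Zantema
showed in the 1990s that the least such ordinal is a power of $\omega$,
degenerate cases aside, and that $\omega, \omega^2, \omega^3, \dots$ and
$\omega^\omega$ all occur. In this article we determine all powers of
$\omega$ that occur. For finite term rewrite systems they are exactly the
ordinals $\omega^\alpha$ with $\alpha > 0$ below the small Veblen ordinal,
and each of them is the least ordinal of a single rewrite rule. For finite
string rewrite systems they are exactly the ordinals $\omega^\alpha$ with
$0 < \alpha < \omega^\omega$. In particular, interpretations in
$\varepsilon_0$ or $\Gamma_0$ are incomplete for total termination, and
interpretations in $\omega^\omega$ are incomplete even for strings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

A standard way to prove termination of a term rewrite system (TRS) is to
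interpret its function symbols by strictly monotone functions on a
well-founded order, such that each left-hand side exceeds the corresponding
right-hand side for all values of the variables. If the order is total,
then it is an ordinal, and the TRS is called \emph{totally terminating}.
This notion, due to Ferreira and Zantema~\cite{FZ96}, covers polynomial
interpretations over the natural numbers as well as the classical path
orders. Every totally terminating TRS $\cR$ has a least ordinal $o(\cR)$
in which such an interpretation exists.

For polynomial interpretations the ordinal is $\omega$.
Zantema~\cite{Z94} observed that the rule
$\m{f}(\m{g}(x)) \to \m{g}(\m{f}(\m{f}(x)))$ is totally terminating but has
no interpretation in $\omega$. Ferreira and Zantema~\cite{FZ96} proved that
only powers of $\omega$ matter, and they gave string rewrite systems (SRSs)
that need $\omega^n$, for each $n \geq 1$, and $\omega^\omega$. Their
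examples end there. In the other direction, the work of
Schmidt~\cite{S79} on Kruskal's theorem implies that $o(\cR)$ lies below
the small Veblen ordinal $\Lambda$ whenever $\cR$ is finite. This leaves
the question which ordinals between $\omega^\omega$ and $\Lambda$ are
really needed.

Large ordinals have certainly been \emph{used}. Touzet~\cite{T98,T02} and
Lepper~\cite{L04} constructed totally terminating systems with very long
derivations, whose termination proofs employ ordinals up to $\Lambda$, and
interpretations below $\varepsilon_0$ have been automated~\cite{ZWM15}.
But long derivations do not by themselves bound $o(\cR)$ from below, since
functions on $\omega$ may grow arbitrarily fast. Neither do results on the
order types of particular reduction orders~\cite{DO88,MS97}, since
$o(\cR)$ is a minimum over all interpretations. Most recently, Endrullis,
Ferreira and van Raamsdonk~\cite{EFR26} proved that total termination is
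modular for countable systems, by moving interpretations into suitable
larger ordinals. Our concern is when an interpretation cannot be moved into
a smaller one. We know of no finite system for which a value of $o(\cR)$
above $\omega^\omega$ has been determined.

In this article we answer the question for both terms and strings; see
Figure~\ref{fig:summary}. We prove that every ordinal $\omega^\alpha$ with
$0 < \alpha < \Lambda$ equals $o(\cR)$ for a TRS $\cR$ consisting of a
single rule (Theorem~\ref{thm:terms}). So the hierarchy of ordinal
interpretations is strict at every level that the known upper bounds
permit. For non-empty finite SRSs we prove that the values of $o(\cR)$ are
precisely the ordinals $\omega^\alpha$ with $0 < \alpha < \omega^\omega$
(Theorem~\ref{thm:strings}).

\begin{figure}[tb]
\begin{center}
\begin{tikzpicture}
\draw[->] (0,0) -- (11.4,0);
\foreach \x/\l in {0/{\omega}, 2/{\omega^\omega},
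  4.6/{\omega^{\omega^\omega}}, 6.6/{\varepsilon_0}, 8.4/{\Gamma_0},
  11/{\Lambda}}
  {\draw (\x,0.08) -- (\x,-0.08); \node at (\x,-0.45) {$\l$};}
\draw[very thick] (0,0.5) -- (2,0.5);
\fill (2,0.5) circle (2.5pt);
\node[left] at (-0.2,0.5) {examples of \cite{FZ96}};
\draw[very thick] (0,1.1) -- (4.6,1.1);
\draw[fill=white] (4.6,1.1) circle (2.5pt);
\node[left] at (-0.2,1.1) {finite SRSs};
\draw[very thick] (0,1.7) -- (11,1.7);
\draw[fill=white] (11,1.7) circle (2.5pt);
\node[left] at (-0.2,1.7) {one-rule TRSs};
\end{tikzpicture}
\end{center}
\caption{The powers of $\omega$ that occur as $o(\cR)$. Hollow end points
are excluded.}
\label{fig:summary}
\end{figure}

Section~\ref{sect:prelim} fixes notation and states the results we take
from the literature. Section~\ref{sect:upper} collects the restrictions on
$o(\cR)$ that follow from them. Sections~\ref{sect:strings}
and~\ref{sect:terms}, which are independent of each other, show that there
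are no further restrictions for strings and for terms.
Section~\ref{sect:conclusion} lists some remaining questions.

\section{Preliminaries}
\label{sect:prelim}

\subsection*{Ordinals}

An ordinal is the set of its predecessors. We write $+$ and $\cdot$ for
the ordinary sum and product, and $\oplus$ and $\otimes$ for the natural
sum and product. The latter two are commutative, associative and
distributive. The operation $\oplus$ is strictly monotone, and so is
multiplication with a non-zero factor by $\otimes$. For finite $n$ we have
$\xi \oplus n = \xi + n$. If $\tau > 0$, then every
$\xi < \tau \cdot \sigma$ can be written uniquely as $\tau \cdot q + r$
with \emph{quotient} $q < \sigma$ and remainder $r < \tau$. Ordinals are
compared by their quotients first and their remainders second.

The powers of $\omega$ are the non-zero ordinals closed under $+$. They are
also closed under $\oplus$. An ordinal of the form
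$\omega^{\omega^\gamma}$ is called \emph{multiplicative}; it is in addition
closed under $\cdot$ and $\otimes$. Writing the exponent in Cantor normal
form shows that every infinite power of $\omega$ is a finite product of
multiplicative ordinals. The small Veblen ordinal $\Lambda$ satisfies
$\omega^\Lambda = \Lambda$ and exceeds $\varepsilon_0$ and $\Gamma_0$.
Apart from this, we use it only through Theorem~\ref{thm:cited} below.

\subsection*{Total Termination}

For the basic notions of rewriting we refer to~\cite{BN98}. All signatures
are finite, and $\cT(\cF)$ is the set of ground terms over $\cF$. An SRS is
a TRS over unary symbols. The string $f_1 \cdots f_n$ stands for the term
$f_1(\cdots f_n(x) \cdots)$, and the empty string $\epsilon$ for $x$.

\begin{defi}
An \emph{ordinal $\cF$-algebra} $\cA$ consists of a non-empty well-ordered
carrier and, for every $f \in \cF$, a function $f_\cA$ on the carrier that
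is strictly monotone in each argument. If the carrier has order type
$\lambda$, we speak of an algebra \emph{on} $\lambda$, and we identify the
carrier with $\lambda$ when convenient. The value of a ground term $t$ is
denoted by $[t]$. The algebra is \emph{compatible} with a TRS $\cR$ if the
value of $\ell$ is greater than the value of $r$, for all rules
$\ell \to r$ of $\cR$ and all assignments. If such an algebra exists, then
$\cR$ is \emph{totally terminating}, and $o(\cR)$ denotes the least ordinal
on which there is one.
\end{defi}

We drop the subscript in $f_\cA$ if the algebra is clear. The following
facts are standard, cf.~\cite{FZ96}.

\begin{lem}
\label{lem:basic}
Let $\lambda$ be an ordinal, and let $g\colon \lambda \to \lambda$ and
$f\colon \lambda^n \to \lambda$ be strictly monotone in all arguments.
\begin{enumerate}
\item If $\xi + \gamma \leq \eta < \lambda$, then
$g(\eta) \geq g(\xi) + \gamma$.
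\item $f(\xi_1,\dots,\xi_n) \geq \xi_i$ for all $i$.
\item If $f(\xi_1,\dots,\xi_n) > f(\eta_1,\dots,\eta_n)$, then
$\xi_i > \eta_i$ for some $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Induction on $\gamma$ gives $g(\xi+\gamma) \geq g(\xi)+\gamma$, hence~(1).
For~(2), fix all arguments but the $i$-th and apply~(1) with $\xi = 0$.
For~(3), if $\xi_i \leq \eta_i$ for all $i$, then monotonicity gives the
opposite inequality.
\end{proof}

On a power of $\omega$, any symbol can be given the \emph{sum
interpretation} $\xi_1 \oplus \dots \oplus \xi_n$, which is $0$ for
constants. The \emph{product} $\cA_1 \times \dots \times \cA_m$ of ordinal
$\cF$-algebras on $\lambda_1, \dots, \lambda_m$ has componentwise
operations. Its tuples are compared lexicographically \emph{from right to
left}, so the last component is the most significant. It is an ordinal
algebra on $\lambda_1 \cdots \lambda_m$.

Recall that $s$ is \emph{embedded} in $t$ if $s$ arises from $t$ by
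repeatedly replacing a subterm by one of its arguments. The lexicographic
path order (LPO) for a total precedence is a decidable well-order on ground
terms. It is closed under contexts, and every term exceeds its proper
subterms.

\begin{thm}
\label{thm:cited}
In \textup{(1)} and \textup{(2)}, let $\succ$ be a total order on
$\cT(\cF)$ such that $t \succ s$ whenever $s \neq t$ is embedded in $t$.
\begin{enumerate}
\item \textup{(Schmidt~\cite{S79}; see also \cite{RW93,L01}.)}
The order $\succ$ is a well-order of type less than $\Lambda$.
\item \textup{(de Jongh and Parikh~\cite{JP77}.)}
If $\cF$ consists of one constant and $n \geq 1$ unary symbols, then the
type of $\succ$ is at most $\omega^{\omega^{n-1}}$.
\item \textup{(Dershowitz and Okada~\cite{DO88}; see also
\cite[Section~3.3]{M09}.)}
For every $\mu < \Lambda$ there are a finite signature and a total
precedence whose LPO on ground terms has order type greater than
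$\mu$. \qed
\end{enumerate}
\end{thm}

\subsection*{Horn Programs}

A \emph{program} over a signature $\cF$ is a finite set of clauses
$B_1 \wedge \dots \wedge B_n \Rightarrow B_0$ with $n \geq 0$. Each $B_i$
is an atom $P(t_1,\dots,t_k)$, made of a predicate symbol $P$ and terms over
$\cF$. We call $B_1, \dots, B_n$ the premises and $B_0$ the head. A program
is \emph{safe} if every variable in the head of a clause occurs in one of
its premises. The \emph{derivable} atoms form the least set of ground atoms
that is closed under the ground instances of the clauses. A \emph{model} is
an $\cF$-algebra together with relations for the predicate symbols, in
which all clauses hold under all assignments. We write $\underline{n}$ for
the numeral $\m{s}^n(\m{0})$.

\begin{thm}[\cite{T77}, {\cite[Section~9]{Ll87}}]
\label{thm:horn}
Given finitely many decidable relations on the natural numbers, there is a
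program over $\{\m{0},\m{s}\}$ that has, for each of them, a predicate
symbol $P$ such that $P(\underline{n_1},\dots,\underline{n_k})$ is
derivable if and only if $(n_1,\dots,n_k)$ belongs to the relation. \qed
\end{thm}

\section{Ordinals That Are Never Needed}
\label{sect:upper}

This section contains the two known restrictions on $o(\cR)$, with their
short proofs. The first is due to Ferreira and Zantema~\cite{FZ96}.

\begin{lem}
\label{lem:power}
Let $\cR$ be a non-empty totally terminating TRS. If $\cR$ is an SRS, or if
its signature contains a symbol of arity at least two, then
$o(\cR) = \omega^\alpha$ for some $\alpha > 0$.
\end{lem}
\begin{proof}
Consider a compatible algebra on $\lambda = o(\cR)$. As $\cR$ contains a
rule, $\lambda > 1$. If $f$ has arity at least two, then
Lemma~\ref{lem:basic} gives
\[
f(\xi,\eta,0,\dots,0) \geq f(\xi,0,0,\dots,0) + \eta \geq \xi + \eta
\]
so $\lambda$ is closed under addition. If $\cR$ is an SRS, write
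$\lambda = \lambda' + \omega^\alpha$. By Lemma~\ref{lem:basic}(2), the
elements $\xi \geq \lambda'$ form a subalgebra. It is compatible with $\cR$
and has order type $\omega^\alpha$. So $\lambda = \omega^\alpha$ by
minimality.
\end{proof}

\begin{lem}
\label{lem:bound}
If $\cR$ is totally terminating, then $o(\cR) < \Lambda$. If $\cR$ is
moreover an SRS over $n \geq 1$ letters, then
$o(\cR) \leq \omega^{\omega^{n-1}}$.
\end{lem}
\begin{proof}
Take a compatible ordinal algebra, and add a constant with an arbitrary
value to the signature. The values of ground terms form a compatible
subalgebra. Order the ground terms by value, then by size, and then by a
fixed enumeration. If $s \neq t$ is embedded in $t$, then $[s] \leq [t]$ by
Lemma~\ref{lem:basic}(2), and $s$ has smaller size. So
Theorem~\ref{thm:cited}(1,2) bounds the type of this order. Choosing one
term for each value embeds the subalgebra into it.
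\end{proof}

\section{The Ordinals of String Rewrite Systems}
\label{sect:strings}

In this section we show that every power of $\omega$ allowed by
Lemmata~\ref{lem:power} and~\ref{lem:bound} is needed by some SRS.

\subsection{Motivation}

Think of a letter $\m{a}$ as taking a step from $\xi$ to $\m{a}(\xi)$. Two
kinds of rules, which go back to the examples in~\cite{Z94,FZ96}, control
the length of such steps. The rule $\m{p}\m{g} \to \m{g}\m{p}\m{p}$ makes
one $\m{g}$-step at least as long as any number of $\m{p}$-steps. The rule
$\m{a}\m{h} \to \m{h}\m{g}$ makes the $\m{a}$-step from $\m{h}(\xi)$ at
least as long as the $\m{g}$-step from $\xi$. We turn them into operations
on entire systems. The first adds the exponents of two ordinals, and the
second multiplies an exponent by $\omega$. In order to iterate the
operations, we state lower bounds relative to the step length of a
distinguished letter.

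\begin{defi}
\label{def:realize}
Let $\cR$ be a finite SRS over $\Sigma$ containing the rule
$\m{a} \to \epsilon$, and let $\beta > 0$. The pair $(\cR,\m{a})$
\emph{realizes} $\beta$ if
\begin{enumerate}
\item $\cR$ is compatible with an algebra on $\omega^\beta$, and
\item in every ordinal algebra compatible with $\cR$, for all elements
$\xi$ and all ordinals $\delta$,
\[
\m{a}(\xi) \geq \xi + \omega^\delta
\quad\text{implies}\quad
\sup\,\{ w(\xi) \mid w \in \Sigma^* \} \geq \xi + \omega^{\delta+\beta}.
\]
\end{enumerate}
\end{defi}

The rule $\m{a} \to \epsilon$ ensures that the hypothesis of~(2) holds for
$\xi = \delta = 0$. So if $(\cR,\m{a})$ realizes $\beta$, then
$o(\cR) = \omega^\beta$.

\subsection{Main Theorem}

\begin{lem}
\label{lem:one}
The pair $(\{\m{a} \to \epsilon\},\m{a})$ realizes $1$.
\end{lem}
\begin{proof}
The successor function on $\omega$ proves~(1). If
$\m{a}(\xi) \geq \xi + \omega^\delta$, then
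$\m{a}^{n+1}(\xi) \geq \m{a}^n(\xi) + \omega^\delta$ by
Lemma~\ref{lem:basic}(1) applied to $\m{a}^n$. Hence
$\m{a}^n(\xi) \geq \xi + \omega^\delta \cdot n$ for all $n$, which
proves~(2).
\end{proof}

\begin{lem}
\label{lem:sum}
Let $(\cR_1,\m{a})$ and $(\cR_2,\m{g})$ realize $\beta_1$ and $\beta_2$
over disjoint alphabets $\Sigma_1$ and $\Sigma_2$. Let $\m{p}$ be a fresh
letter and
\[
\cR = \cR_1 \cup \cR_2 \cup \{ \m{p} \to f \mid f \in \Sigma_1 \} \cup
\{ \m{p}\m{g} \to \m{g}\m{p}\m{p} \}.
\]
Then $(\cR,\m{a})$ realizes $\beta_1 + \beta_2$. Moreover, in every ordinal
algebra compatible with $\cR$,
\begin{equation}
\label{eq:step}
\m{a}(\xi) \geq \xi + \omega^\delta \quad\text{implies}\quad
\m{g}(\xi) \geq \xi + \omega^{\delta+\beta_1}.
\end{equation}
\end{lem}
\begin{proof}
Take algebras for $\cR_1$ and $\cR_2$ on $\omega^{\beta_1}$ and
$\omega^{\beta_2}$. The function
$P(\xi) = \max\,\{ f(\xi) \mid f \in \Sigma_1 \} + 1$ on $\omega^{\beta_1}$
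is strictly monotone and satisfies $P(\xi) > \xi$. For
$\eta < \omega^{\beta_2}$, let $k(\eta)$ be the largest $k$ such that
$\eta$ is in the image of $\m{g}^k$. It exists because $\m{g}$ is injective
and the successive preimages of $\eta$ decrease. Injectivity also gives
$k(\m{g}(\eta)) = k(\eta) + 1$.

The pairs $(\xi,\eta)$, compared from right to left, have order type
$\omega^{\beta_1+\beta_2}$. Let the letters of $\Sigma_1$ act on $\xi$ and
those of $\Sigma_2$ on $\eta$, and put
\[
\m{p}(\xi,\eta) = \bigl(P^{3^{k(\eta)}}(\xi),\eta\bigr).
\]
These functions are strictly monotone. The rules of $\cR_1$ and $\cR_2$ and
the rules $\m{p} \to f$ clearly decrease. With $n = 3^{k(\eta)}$, the two
sides of $\m{p}\m{g} \to \m{g}\m{p}\m{p}$ evaluate to
$(P^{3n}(\xi),\m{g}(\eta))$ and $(P^{2n}(\xi),\m{g}(\eta))$. This proves
condition~(1).

Now consider any ordinal algebra compatible with $\cR$. We show by
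induction on $n$ that $\m{g}(\xi) \geq \m{p}^n(\xi)$ for all $\xi$. The
case $n = 0$ is Lemma~\ref{lem:basic}(2). In the induction step we have
$\m{p}(\m{g}(\xi)) > \m{g}(\m{p}^2(\xi)) \geq \m{p}^{n+2}(\xi)$, and we
cancel one $\m{p}$. It follows that
$\m{g}(\xi) \geq \m{p}^{|w|}(\xi) \geq w(\xi)$ for all $w \in \Sigma_1^*$.
So condition~(2) for $\cR_1$ yields~\eqref{eq:step}. Condition~(2) for
$\cR_2$, used with $\delta + \beta_1$ in place of $\delta$, then yields
condition~(2) for $\cR$.
\end{proof}

\begin{lem}
\label{lem:limit}
If some pair realizes $\beta$, then some pair realizes
$\beta \cdot \omega$.
\end{lem}
\begin{proof}
Let $(\cR_1,\m{a})$ realize $\beta$. Apply Lemma~\ref{lem:sum} with
$\cR_2 = \{\m{g} \to \epsilon\}$ to obtain a pair $(\cR,\m{a})$ realizing
$\beta + 1$. Let $\cR' = \cR \cup \{\m{a}\m{h} \to \m{h}\m{g}\}$ with
$\m{h}$ fresh. We claim that $(\cR',\m{a})$ realizes $\beta \cdot \omega$.

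Take an algebra for $\cR$ on $\nu = \omega^{\beta+1}$. Order the non-empty
finite sequences over $\nu$ by length, and sequences of equal length
lexicographically from left to right. The order type is
\[
\nu + \nu^2 + \nu^3 + \cdots = \omega^{(\beta+1)\cdot\omega} =
\omega^{\beta\cdot\omega}.
\]
Let the letters of $\cR$ act on the first entry, and let $\m{h}$ prefix the
entry $0$. These functions are strictly monotone and the rules of $\cR$
decrease. The new rule decreases too, because its two sides yield sequences
of equal length that start with $\m{a}(0) > 0$ and $0$, respectively.

Now consider any ordinal algebra compatible with $\cR'$. If
$\m{a}(\eta) \geq \eta + \omega^\gamma$, then~\eqref{eq:step} and
Lemma~\ref{lem:basic}(1) give
\[
\m{a}(\m{h}(\eta)) > \m{h}(\m{g}(\eta)) \geq
\m{h}(\eta) + \omega^{\gamma+\beta}.
\]
Starting from $\m{a}(\xi) \geq \xi + \omega^\delta$, we obtain by induction
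\[
\m{a}(\m{h}^n(\xi)) \geq \m{h}^n(\xi) + \omega^{\delta+\beta\cdot n}
\geq \xi + \omega^{\delta+\beta\cdot n}
\]
for all $n$. The supremum of the right-hand sides is
$\xi + \omega^{\delta+\beta\cdot\omega}$.
\end{proof}

\begin{thm}
\label{thm:strings}
An ordinal equals $o(\cR)$ for some non-empty finite totally terminating
SRS $\cR$ if and only if it has the form $\omega^\alpha$ with
$0 < \alpha < \omega^\omega$.
\end{thm}
\begin{proof}
The condition is necessary by Lemmata~\ref{lem:power} and~\ref{lem:bound}.
Conversely, Lemmata~\ref{lem:one} and~\ref{lem:limit} show that $\omega^n$
is realized for every finite $n$. Every $\alpha$ with
$0 < \alpha < \omega^\omega$ is a finite sum of such ordinals, so it is
realized by Lemma~\ref{lem:sum}.
\end{proof}

\begin{exa}
For $\alpha = \omega + 1$ the construction produces the rules
\begin{gather*}
\m{a} \to \epsilon \qquad \m{g} \to \epsilon \qquad \m{p} \to \m{a} \qquad
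\m{p}\m{g} \to \m{g}\m{p}\m{p} \qquad \m{a}\m{h} \to \m{h}\m{g} \\
\m{b} \to \epsilon \qquad \m{q} \to \m{a} \qquad \m{q} \to \m{g} \qquad
\m{q} \to \m{p} \qquad \m{q} \to \m{h} \qquad
\m{q}\m{b} \to \m{b}\m{q}\m{q}
\end{gather*}
This SRS has a compatible algebra on $\omega^{\omega+1}$ and on no smaller
ordinal.
\end{exa}

\section{The Ordinals of Term Rewrite Rules}
\label{sect:terms}

In this section we construct, for each infinite power $\lambda < \Lambda$
of $\omega$, a single rewrite rule whose least ordinal is $\lambda$.

\subsection{Motivation}

By Lemma~\ref{lem:basic}(3), an ordinal algebra that is compatible with a
rule $\m{c}(s,t') \to \m{c}(t,s')$ satisfies the implication
\[
s' \geq t' \quad\Longrightarrow\quad s > t.
\]
So a rewrite rule can act as a Horn clause whose atoms are comparisons.
Cancelling contexts in this way is a familiar device in the study of total
termination~\cite{Z95}. Endrullis, Ferreira and van
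Raamsdonk~\cite[Section~6.2]{EFR26} use rules of this kind in an
uncountable system, and they control the comparisons by adding a finite
offset to a multiple of a natural sum. We use such offsets as well.

Our plan is to run a program inside every compatible algebra, and to let
the program derive inequalities that arrange certain ground terms in a
chain of type $\lambda$. The main work is to keep a compatible algebra on
$\lambda$ itself. There are three obstacles.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The chain must be generated by finitely many strictly monotone
functions on $\lambda$. A path order supplies long enough chains, but its
operations lead out of $\lambda$.
\item The rule must decrease for all values of its variables. If a premise
fails, then this has to compensate for a conclusion that may fail by an
arbitrary amount. We achieve this by multiplication, but $\lambda$ need not
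be closed under multiplication.
\item One rule expresses one clause, whereas a program has many.
\end{enumerate}
Section~\ref{sect:generate} removes obstacle~(a) for multiplicative
ordinals. Section~\ref{sect:programs} splits $\lambda$ into multiplicative
factors and builds a program that can be checked one factor at a time. This
prepares the solution of~(b). Section~\ref{sect:rule} completes it, and
removes obstacle~(c) by means of a clause that interprets other clauses.

\subsection{Generating a Multiplicative Ordinal}
\label{sect:generate}

We cut $\mu$ into $\omega$ blocks, and simulate in each block a longer
initial segment of a path order. Blocks of growing size also underlie the
dependent products of~\cite{EFR26}.

\begin{lem}
\label{lem:generate}
Let $\mu < \Lambda$ be multiplicative. There are a signature $\cG$, an
ordinal $\cG$-algebra $\cA$ on $\mu$, and a decidable set
$S \subseteq \cT(\cG)$ such that the relation
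\[
s \succ t \quad:\Longleftrightarrow\quad [s] > [t]
\]
on $S$ is a decidable total order of type $\mu$.
\end{lem}
\begin{proof}
For $\mu = \omega$, take the numerals with their usual values. So let
$\mu > \omega$. By Theorem~\ref{thm:cited}(3) there is an LPO of order type
$\theta > \mu$ on some $\cT(\cF)$. Let $\pos{t} < \theta$ be the position
of $t$ in this order. Transporting the term algebra along $\pos{\cdot}$
gives an ordinal $\cF$-algebra $\cB$ on $\theta$. Define
\[
\kappa_n = \max\,\{ \pos{t} \mid \text{$\pos{t} < \mu$ and $t$ has size at
most $n+1$} \}.
\]
This set is finite. It is non-empty because the least term is a constant.
The sequence $(\kappa_n)$ is non-decreasing and has supremum $\mu$. The
condition $\pos{t} < \mu$ is decidable, by comparison with the fixed term
at position $\mu$. Hence $\pos{t} \leq \kappa_n$ is decidable in $t$
and~$n$.

\emph{The blocks.}
Since $\mu$ is a limit of smaller powers of $\omega$, we can choose
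infinite powers $\sigma_0 \leq \sigma_1 \leq \cdots$ of $\omega$ with
$\kappa_n < \sigma_n < \mu$. Put
\[
\rho_0 = 0 \qquad \tau_0 = 1 \qquad \rho_{n+1} = \tau_n \cdot \sigma_n
\qquad \tau_{n+1} = \rho_{n+1} \cdot \omega.
\]
Each $\tau_n$ is a power of $\omega$, and
$\rho_n < \tau_n \leq \rho_{n+1} < \mu$. As $\rho_{n+1} > \kappa_n$, the
blocks $I_n = \{ \xi \mid \rho_n \leq \xi < \rho_{n+1} \}$ partition $\mu$.
The quotient of an element of $I_n$ always refers to division by $\tau_n$.

\emph{The operations.}
For $f \in \cF$ of arity $k > 0$ and $q_1, \dots, q_k < \sigma_n$, let
\[
f'_n(q_1,\dots,q_k) =
\begin{cases}
f_\cB(q_1,\dots,q_k) & \text{if this value is at most $\kappa_n$,} \\
(\kappa_n+1) \oplus q_1 \oplus \dots \oplus q_k & \text{otherwise.}
\end{cases}
\]
This function takes values in $\sigma_n$. It is strictly monotone: each
branch is strictly monotone, the first applies on a downward closed set,
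and its values lie below those of the second. Consequently
\[
f_n(\tau_n \cdot q_1 + r_1, \dots, \tau_n \cdot q_k + r_k) =
\tau_n \cdot f'_n(q_1,\dots,q_k) + (r_1 \oplus \dots \oplus r_k)
\]
with $q_i < \sigma_n$ and $r_i < \tau_n$ defines a strictly monotone
operation on $\rho_{n+1}$. Let
$f_\cA(\xi_1,\dots,\xi_k) = f_n(\xi_1,\dots,\xi_k)$, where $I_n$ is the
block containing the largest argument. By Lemma~\ref{lem:basic}(2), the
value lies in $I_n$ too. Increasing an argument either leaves $n$ unchanged
or moves the value to a later block. So $f_\cA$ is strictly monotone.

A constant $c \in \cF$ with $\pos{c} < \mu$ gets the value $\pos{c}$. Since
$\pos{c} \leq \kappa_0$, this is an element of $I_0$ with quotient
$\pos{c}$. The other constants get the value $0$. Finally, let
$\cG = \cF \cup \{\m{u}\}$ with a fresh unary symbol $\m{u}$, and define
\[
\m{u}_\cA(\tau_n \cdot q + r) = \tau_{n+1} \cdot q + (\rho_{n+1} + r)
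\qquad\text{for $\tau_n \cdot q + r \in I_n$ with $r < \tau_n$.}
\]
We have $q < \sigma_n \leq \sigma_{n+1}$ and
$\rho_{n+1} + r < \tau_{n+1}$. So $\m{u}_\cA$ maps $I_n$ into $I_{n+1}$,
preserves quotients, and is strictly monotone.

\emph{The chain.}
For $t \in \cT(\cF)$, let $t^{(n)}$ arise from $t$ by replacing every
constant $c$ by $\m{u}^n(c)$. If $\pos{t} \leq \kappa_n$, then $[t^{(n)}]$
lies in $I_n$ and has quotient $\pos{t}$. This follows by induction on $t$.
For constants it holds because $\m{u}_\cA$ preserves quotients. For
$t = f(t_1,\dots,t_k)$ we have $\pos{t_i} < \pos{t} \leq \kappa_n$, and the
first branch of $f'_n$ applies.

Let $S = \{ t^{(n)} \mid \pos{t} \leq \kappa_n \}$. Both $n$ and $t$ can be
read off from $t^{(n)}$. The relation $\succ$ compares $n$ first and
$\pos{t}$ second, so it is total, and $S$ and $\succ$ are decidable. The
order type of $\succ$ is at most $\mu$ and exceeds every $\kappa_n$. Hence
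it is $\mu$.
\end{proof}

\subsection{Describing an Ordinal by a Program}
\label{sect:programs}

Distinct terms may have the same value in $\cA$, so a program that inspects
the syntax of terms need not have a suitable model on $\cA$. We therefore
compute with numerals, and evaluate terms only at the end.

\begin{lem}
\label{lem:program}
In Lemma~\ref{lem:generate} we may require in addition a safe program $\cP$
over $\cG$, with predicate symbols $D$ and $L$, such that
\begin{enumerate}
\item $D(s)$ is derivable for all $s \in S$, and $L(s,t)$ is derivable
whenever $s \succ t$, and
\item $\cA$ expands to a model of $\cP$ in which $L(\xi,\eta)$ implies
$\xi > \eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an effective enumeration $t_0, t_1, \dots$ of $\cT(\cG)$. The following
relations, where $f$ ranges over $\cG$, are decidable:
\begin{gather*}
C_f = \{ (n_1,\dots,n_k,n) \mid t_n = f(t_{n_1},\dots,t_{n_k}) \} \\
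M = \{ n \mid t_n \in S \} \qquad
O = \{ (n,n') \mid \text{$t_n, t_{n'} \in S$ and $t_n \succ t_{n'}$} \}
\end{gather*}
Extend $\cG$ by fresh symbols $\m{0}$ and $\m{s}$, interpreted in $\cA$ as
zero and successor, and take a program for these relations from
Theorem~\ref{thm:horn}. To each clause add the premise $\mathit{Nat}(x)$
for every variable $x$ in it, and add the clauses $\mathit{Nat}(\m{0})$ and
$\mathit{Nat}(x) \Rightarrow \mathit{Nat}(\m{s}(x))$. The resulting program
is safe and defines the same relations on numerals. Interpret each of its
predicate symbols in $\cA$ as the set of tuples of finite ordinals whose
numerals give a derivable atom. An assignment that satisfies the premises
of a clause gives finite values to all its variables. So all clauses hold
in $\cA$.

Now add the following safe clauses, the first one for each symbol $f$ of
the original signature:
\begin{align*}
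V(y_1,x_1) \wedge \dots \wedge V(y_k,x_k) \wedge C_f(y_1,\dots,y_k,y)
&\Rightarrow V(y,f(x_1,\dots,x_k)) \\
M(y) \wedge V(y,x) &\Rightarrow D(x) \\
O(y,y') \wedge V(y,x) \wedge V(y',x') &\Rightarrow L(x,x')
\end{align*}
By induction on the term $t_n$, the atom $V(\underline{n},t_n)$ is
derivable, which gives~(1). For~(2), interpret $V$ as
$\{ (n,[t_n]) \mid n < \omega \}$, $D$ as $\{ [s] \mid s \in S \}$, and $L$
as $\{ ([s],[t]) \mid s \succ t \}$.
\end{proof}

Next we combine such programs for the factors of $\lambda$. We need a model
not only on the whole product, but also on each product that remains when
the least significant factors are dropped.

\begin{lem}
\label{lem:tower}
Let $\lambda = \mu_1 \cdots \mu_m < \Lambda$, where $m \geq 1$ and all
$\mu_i$ are multiplicative. There are a signature $\cG$, a program $\cP$
over $\cG$ with a binary predicate symbol $G$, and ordinal $\cG$-algebras
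$\cA_1, \dots, \cA_m$ on $\mu_1, \dots, \mu_m$ with the following
properties.
\begin{enumerate}
\item For $1 \leq j \leq m$, the product
$\cA^j = \cA_j \times \dots \times \cA_m$ expands to a model of $\cP$ in
which $G$ is the relation $>$ if $j = 1$, and the relation $\geq$ if
$j > 1$.
\item If an ordinal $\cG$-algebra satisfies $[s] > [t]$ for all derivable
atoms $G(s,t)$, then its order type is at least $\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
For each $\mu_i$ take $\cG_i$, $\cA_i$, $S_i$, $\succ_i$, $\cP_i$, $D_i$
and $L_i$ from Lemma~\ref{lem:program}, with disjoint function and
predicate symbols for different $i$. Let $\cG$ consist of all $\cG_i$ and a
fresh binary symbol $\m{h}$. Extend each $\cA_i$ to $\cG$ by giving the
symbols outside $\cG_i$ the sum interpretation. Write
$\langle t_1 \rangle = t_1$ and
$\langle t_1,\dots,t_i \rangle = \m{h}(\langle t_1,\dots,t_{i-1}
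\rangle,t_i)$. The program $\cP$ consists of all $\cP_i$ and, for
$1 \leq i \leq m$, the clause
\begin{equation}
\label{eq:link}
L_i(x,y) \wedge D_1(z_1) \wedge \dots \wedge D_{i-1}(z_{i-1}) \Rightarrow
G(x,\langle z_1,\dots,z_{i-1},y \rangle).
\end{equation}

(1) The elements of $\cA^j$ have components numbered $j, \dots, m$. Let a
predicate of $\cP_i$ hold for given arguments if and only if
\begin{itemize}
\item all their components with a number greater than $i$ are $0$, and
\item in case $i \geq j$, their $i$-th components satisfy the predicate in
the model of Lemma~\ref{lem:program}(2).
\end{itemize}
Suppose that the premises of a clause of $\cP_i$ hold. In a component with
a number greater than $i$, a term over $\cG_i$ evaluates to the natural sum
of its variable occurrences. So all variables of the premises vanish there,
and by safety the arguments of the head vanish too. If $i \geq j$, the
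$i$-th components satisfy the head by Lemma~\ref{lem:program}(2). Thus the
clause holds.

Suppose next that the premises of~\eqref{eq:link} hold. Then all its
variables vanish in the components with a number greater than $i$. If
$i < j$, then both arguments of $G$ are zero in every component, and
$j > 1$, so the head holds. If $i \geq j$, then $z_1, \dots, z_{i-1}$ also
vanish in component $i$. So $\langle z_1,\dots,z_{i-1},y \rangle$ agrees
with $y$ in that component, where $x$ is greater than $y$. Hence the first
argument of $G$ is greater than the second.

(2) Order $S_1 \times \dots \times S_i$ lexicographically from right to
left. We show by induction on $i$ that
$[\langle s_1,\dots,s_i \rangle] > [\langle t_1,\dots,t_i \rangle]$
whenever $(s_1,\dots,s_i)$ is greater than $(t_1,\dots,t_i)$. If
$s_i \succ_i t_i$, then $G(s_i,\langle t_1,\dots,t_i \rangle)$ is
derivable, so
\[
[\langle s_1,\dots,s_i \rangle] \geq [s_i] >
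[\langle t_1,\dots,t_i \rangle].
\]
Otherwise $s_i = t_i$ and $i > 1$, and the claim follows from the induction
hypothesis and the monotonicity of $\m{h}$. For $i = m$ we obtain a subset
of the carrier of order type $\mu_1 \cdots \mu_m = \lambda$.
\end{proof}

\subsection{Main Theorem}
\label{sect:rule}

Fix $\lambda$, $\cG$, $\cP$ and $\cA_1, \dots, \cA_m$ as in
Lemma~\ref{lem:tower}. We now compress $\cP$ into one rewrite rule. The
rule carries a table of clauses and applies one that it selects from the
table. For interpreters of this kind in logic programming,
see~\cite{DLPRW96}.

Choose $k \geq 1$ such that no clause of $\cP$ has more than $k$ premises,
and let $N$ be the number of clauses plus two. We extend $\cG$ by the
following \emph{coding symbols}:
\begin{itemize}
\item the predicate symbols of $\cP$, regarded as function symbols, so that
atoms become terms,
\item constants $\m{e}$ and $\m{d}$, a symbol $\m{sel}$ of arity $N+1$, and
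a symbol $\m{tup}$ of arity $2k+4$.
\end{itemize}
We further add a ternary symbol $\m{q}$ and a symbol $\m{c}$ of arity
$k+4$. For a pair of terms $p = (s,t)$ we write
\[
p^+ = \m{q}(s,s,t) \qquad p^- = \m{q}(s,t,s).
\]
The pair $p$ will stand for the assertion $p^+ \geq p^-$. This assertion is
true in every algebra if $p$ is \emph{diagonal}, that is, if $s = t$. The
pair
\[
\Mem(z,w,t_1,\dots,t_N) =
\bigl(\m{sel}(z,t_1,t_2,\dots,t_N),\,\m{sel}(\m{e},w,t_2,\dots,t_N)\bigr)
\]
will assert that $w$ is one of $t_1, \dots, t_N$. It is diagonal if
$z = \m{e}$ and $w = t_1$.

For terms $s, t$ and pairs $p_0, \dots, p_n$ with $n \leq k$, let
$E(s,t;p_0;p_1,\dots,p_n)$ be the term with root $\m{tup}$ whose arguments
are $s$, $t$, the components of $p_0, \dots, p_n$, and $k-n$ copies of the
pair $(\m{e},\m{e})$. It is to be read as ``if $p_1, \dots, p_n$ hold, then
$s > t$ or $p_0^+ > p_0^-$''. The table has the $N$ entries
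\begin{align*}
E_1 &= E\bigl(\m{e},\m{e};\ \Mem(\m{d},w,z_N,z_1,\dots,z_{N-1});\
\Mem(z_0,w,z_1,\dots,z_N)\bigr) \\
E_2 &= E\bigl(x',y';\ (\m{e},\m{e});\ (G(x',y'),\m{e})\bigr) \\
E_i &= E\bigl(\m{e},\m{e};\ (B_0,\m{e});\
(B_1,\m{e}),\dots,(B_n,\m{e})\bigr) \qquad (3 \leq i \leq N)
\end{align*}
Here $w, z_0, \dots, z_N, x', y'$ are distinct variables, and
$B_1 \wedge \dots \wedge B_n \Rightarrow B_0$ runs through the clauses of
$\cP$. The entry $E_1$ rotates a list, and $E_2$ turns $G$ into an
inequality.

Let $x$, $y$, $z$ be variables and let $p_0, \dots, p_k$ be pairs of
variables, all distinct and not occurring in the table. Put
\[
p_{k+1} = \Mem\bigl(z,\,E(x,y;p_0;p_1,\dots,p_k),\,E_1,\dots,E_N\bigr).
\]
The TRS $\cR_\lambda$ consists of the rule
\begin{equation}
\label{eq:rule}
\m{c}(y,x,p_0^+,p_1^-,\dots,p_{k+1}^-) \to
\m{c}(y,y,p_0^-,p_1^+,\dots,p_{k+1}^+).
\end{equation}
Every variable on the right also occurs on the left.

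\begin{lem}
\label{lem:model}
The TRS $\cR_\lambda$ is compatible with an ordinal algebra on $\lambda$.
\end{lem}
\begin{proof}
The carrier is that of $\cA^1 = \cA_1 \times \dots \times \cA_m$. For an
element $a$ we write $a_j$ for its $j$-th component and
$a^j = (a_j,\dots,a_m)$ for its image in $\cA^j$. The symbols of $\cG$ keep
their interpretations.

\emph{The coding symbols.}
On a multiplicative ordinal, the function
\[
J(\xi,\eta) = \bigl((\xi \oplus \eta) \otimes (\xi \oplus \eta)\bigr)
\oplus \xi
\]
is strictly monotone. It is also injective. Indeed, for
$\zeta = \xi \oplus \eta$ we have
$\zeta \otimes \zeta \leq J(\xi,\eta) < (\zeta+1) \otimes (\zeta+1)$, so
the value determines $\zeta$, and then $\xi$ and $\eta$ by cancellation. In
every $\cA_j$, interpret the $i$-th coding symbol as
$J(i,J(\xi_1,J(\xi_2,\dots,J(\xi_n,0)\cdots)))$, which is $J(i,0)$ for a
constant. In the products, interpret it componentwise. Then in each $\cA^j$
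the coding symbols denote injective functions with pairwise disjoint
ranges. Evaluation of terms without $\m{q}$ and $\m{c}$ commutes with the
map $a \mapsto a^j$.

\emph{The intended meaning of pairs.}
Let $Q_j$ be the set of the following pairs of elements of $\cA^j$:
\begin{itemize}
\item all diagonal pairs,
\item the pairs $(P(b_1,\dots,b_n),\m{e})$ such that the predicate $P$
holds for $b_1, \dots, b_n$ in the model of Lemma~\ref{lem:tower}(1),
\item the pairs $\Mem(a,b,b_1,\dots,b_N)$ with $b \in \{b_1,\dots,b_N\}$.
\end{itemize}
By injectivity and disjointness of ranges, a pair
$(P(b_1,\dots,b_n),\m{e})$ or $\Mem(a,b,b_1,\dots,b_N)$ lies in $Q_j$ only
if the stated condition holds. Under any assignment in $\cA^j$, we claim:
\begin{equation}
\label{eq:key}
\parbox{0.8\textwidth}{If $p_1, \dots, p_{k+1} \in Q_j$, then
$p_0 \in Q_j$ and $x \geq y$. If in addition $j = 1$, then $x > y$ or $p_0$
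is not diagonal.}
\end{equation}
Since $p_{k+1} \in Q_j$, the value of $E(x,y;p_0;p_1,\dots,p_k)$ equals
that of some entry $E_i$. So $x, y, p_0, \dots, p_k$ have the values of the
corresponding parts of $E_i$. If $i = 1$, then $x = y$, and $p_0 \in Q_j$
because rotation preserves membership. Moreover, $p_0$ is not diagonal
because $\m{d}$ and $\m{e}$ have different values. If $i \geq 3$, then
$x = y$, and $p_0 \in Q_j$ because the clause holds in the model. Again
$p_0$ is not diagonal. If $i = 2$, then $p_0$ is diagonal and $G(x,y)$
holds in the model. So $x \geq y$, and $x > y$ if $j = 1$. This
proves~\eqref{eq:key}.

\emph{The symbol $\m{q}$.}
The $j$-th component of $\m{q}(a,b,c)$ is defined as
$3 \cdot (a_j \oplus b_j \oplus c_j) + \pi$, with the offset
\[
\pi =
\begin{cases}
0 & \text{if $a^j = b^j \neq c^j$ and $(a^j,c^j) \notin Q_j$,} \\
2 & \text{if $a^j = b^j \neq c^j$, $(a^j,c^j) \in Q_j$ and $j = 1$,} \\
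1 & \text{otherwise.}
\end{cases}
\]
Suppose that an argument increases, and let $j$ be the most significant
component that changes. The components of the result above $j$ stay the
same, since they depend only on components above $j$. The $j$-th component
of the result increases, since $\pi < 3$. So $\m{q}$ is strictly monotone.

For any pair $p$ of elements, the $j$-th components of $p^-$ and $p^+$ have
the form $3 \cdot \theta + 1$ and $3 \cdot \theta + \pi$ with the same
$\theta$. Here $\pi = 0$ exactly if the image of $p$ in $\cA^j$ is not in
$Q_j$. Furthermore, $\pi = 2$ exactly if $j = 1$ and $p$ is a non-diagonal
pair in $Q_1$.

\emph{The symbol $\m{c}$.}
Let $K = k+2$ and $T_\zeta = (K \otimes \zeta) + 2K$, and define
\begin{align*}
H_\zeta(3 \cdot \theta) &= \theta \otimes (T_\zeta + 2) \\
H_\zeta(3 \cdot \theta + 1) &= H_\zeta(3 \cdot \theta) \oplus T_\zeta \\
H_\zeta(3 \cdot \theta + 2) &= H_\zeta(3 \cdot \theta + 1) + 1.
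\end{align*}
Since $H_\zeta(3 \cdot \theta + 2) < (\theta+1) \otimes (T_\zeta+2)$, the
function $H_\zeta$ is strictly monotone. Its values do not decrease when
$\zeta$ increases. We interpret $\m{c}$ componentwise by
\[
\m{c}(\zeta,\xi,\eta_0,\eta_1,\dots,\eta_{k+1}) =
\zeta \oplus (K \otimes \xi) \oplus (K \otimes \eta_0) \oplus
H_\zeta(\eta_1) \oplus \dots \oplus H_\zeta(\eta_{k+1}).
\]
This is a strictly monotone operation on each $\mu_j$, because $\mu_j$ is
closed under $\oplus$ and $\otimes$.

\emph{Compatibility.}
Fix an assignment, and write $x$ and $y$ also for the values of these
variables. Let $\ell_j$ and $r_j$ be the $j$-th components of the two sides
of~\eqref{eq:rule}. We show:
\begin{equation}
\label{eq:component}
\parbox{0.8\textwidth}{If $x$ and $y$ agree in all components above $j$,
then either $\ell_j > r_j$, or else $j > 1$, $\ell_j = r_j$ and
$x_j = y_j$.}
\end{equation}
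Applying this for $j = m, m-1, \dots$ in turn shows that the left-hand side
is greater in the most significant component in which the sides differ,
and that there is such a component.

Let $3 \cdot \theta_i + \pi_i$ be the $j$-th component of $p_i^+$, where
$\pi_i < 3$. Let $n_0$ and $n_2$ be the numbers of indices $i \geq 1$ with
$\pi_i = 0$ and $\pi_i = 2$, respectively. With
\[
X = y_j \oplus \bigl(K \otimes (3 \cdot \theta_0)\bigr) \oplus
\bigoplus_{i=1}^{k+1} H_{y_j}\bigl(3 \cdot \theta_i + \min(\pi_i,1)\bigr)
\]
we have
\begin{align*}
\ell_j &= X \oplus (K \otimes x_j) \oplus K\pi_0 \oplus
(n_0 \otimes T_{y_j}) \\
r_j &= X \oplus (K \otimes y_j) \oplus K \oplus n_2.
\end{align*}
Since $n_2 \leq k+1 < K$, it follows that $r_j < X \oplus T_{y_j}$. So if
$n_0 > 0$, then $\ell_j > r_j$.

If $n_0 = 0$, then the images of $p_1, \dots, p_{k+1}$ lie in $Q_j$.
By~\eqref{eq:key} we obtain $\pi_0 \geq 1$ and $x^j \geq y^j$. The latter
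gives $x_j \geq y_j$, as the higher components agree. For $j > 1$ we have
$\pi_0 = 1$ and $n_2 = 0$. So $\ell_j \geq r_j$, with equality only if
$x_j = y_j$. For $j = 1$, \eqref{eq:key} gives $x_1 \geq y_1 + 1$ or
$\pi_0 = 2$. In both cases
$(K \otimes x_1) \oplus K\pi_0 \geq T_{y_1}$, so $\ell_1 > r_1$. This
proves~\eqref{eq:component}.
\end{proof}

\begin{lem}
\label{lem:lower}
The TRS $\cR_\lambda$ is not compatible with any ordinal algebra on an
ordinal less than $\lambda$.
\end{lem}
\begin{proof}
Consider a compatible ordinal algebra. Call a pair $p$ of ground terms
\emph{confirmed} if $[p^+] \geq [p^-]$. Diagonal pairs are confirmed. Call
an entry $E_i$ \emph{valid} if, for each of its ground instances
$E(s,t;q_0;q_1,\dots,q_k)$ in which $q_1, \dots, q_k$ are confirmed, we
have $[s] > [t]$ or $[q_0^+] > [q_0^-]$.

We show that all entries are valid. Take such an instance of $E_i$. Extend
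the substitution to a ground substitution for the whole table, and let
$t_1, \dots, t_N$ be the instances of the entries. Suppose that
\begin{equation}
\label{eq:select}
\text{$\Mem(u,t_i,t_1,\dots,t_N)$ is confirmed for some ground term $u$.}
\end{equation}
In~\eqref{eq:rule}, further substitute $s, t, u, q_0, \dots, q_k$ for
$x, y, z, p_0, \dots, p_k$. Then $p_{k+1}$ becomes the pair
in~\eqref{eq:select}. By Lemma~\ref{lem:basic}(3), some argument of $\m{c}$
is greater on the left than on the right. It is not the first argument. It
is none of the last $k+1$ arguments either, since the corresponding pairs
are confirmed. Hence $[s] > [t]$ or $[q_0^+] > [q_0^-]$, as required.

It remains to establish~\eqref{eq:select}. For $i = 1$ take $u = \m{e}$,
which makes the pair diagonal. So $E_1$ is valid. This means that a
confirmed $\Mem$-pair stays confirmed if we replace its first argument by
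$\m{d}$ and move the last element of its list to the front. For $i > 1$,
start from the diagonal pair
\[
\Mem(\m{e},t_i,t_i,\dots,t_N,t_1,\dots,t_{i-1})
\]
and perform $i-1$ such rotations. This gives~\eqref{eq:select} with
$u = \m{d}$.

By validity of $E_3, \dots, E_N$ and induction on derivations,
$(B,\m{e})$ is confirmed for every derivable atom $B$ of $\cP$. By validity
of $E_2$, we get $[s] > [t]$ for every derivable atom $G(s,t)$. So the
order type of the algebra is at least $\lambda$ by
Lemma~\ref{lem:tower}(2).
\end{proof}

We can now state the main result.

\begin{thm}
\label{thm:terms}
For every ordinal $\alpha$ with $0 < \alpha < \Lambda$ there is a totally
terminating one-rule TRS $\cR$ with $o(\cR) = \omega^\alpha$. Conversely,
if $\cR$ is a non-empty finite totally terminating TRS whose signature
contains a symbol of arity at least two, then $o(\cR) = \omega^\alpha$ for
some $\alpha$ with $0 < \alpha < \Lambda$.
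\end{thm}
\begin{proof}
The ordinal $\lambda = \omega^\alpha$ is less than $\Lambda$ and is a
product of multiplicative ordinals. So $o(\cR_\lambda) = \lambda$ by
Lemmata~\ref{lem:model} and~\ref{lem:lower}. The converse follows from
Lemmata~\ref{lem:power} and~\ref{lem:bound}.
\end{proof}

\begin{cor}
For every $\gamma < \Lambda$, in particular for $\gamma = \varepsilon_0$
and $\gamma = \Gamma_0$, there is a totally terminating rewrite rule that
has no compatible algebra on any ordinal less than or equal to
$\gamma$. \qed
\end{cor}

\section{Concluding Remarks}
\label{sect:conclusion}

We have determined which powers of $\omega$ are needed in proofs of total
termination. For terms and for strings alike, the only restriction is the
bound that comes from the maximal order type of the embedding relation.
For terms, a single rule suffices at every level. The lower bounds make no
assumption on the form or the computability of the interpretation
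functions, and they do not rely on long derivations.

Three questions remain. First, our SRSs have several rules, and we do not
know which ordinals are needed by a single string rewrite rule. Second, the
arities in $\cR_\lambda$ depend on $\lambda$, and we have not determined the
ordinals needed for a fixed maximal arity of two or more. Third, $o(\cR)$
is only the least element of the class of all ordinals that carry an
algebra compatible with $\cR$. Closure properties of this class are given
in~\cite{FZ96,EFR26}, but a description of the classes that arise from
finite systems is still missing.

\begin{thebibliography}{99}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\emph{Term Rewriting and All That}.
Cambridge University Press, 1998.

\bibitem{DO88}
N.~Dershowitz and M.~Okada.
Proof-theoretic techniques for term rewriting theory.
In \emph{Proc.\ 3rd LICS}, pages 104--111, 1988.

\bibitem{DLPRW96}
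P.~Devienne, P.~Leb\`egue, A.~Parrain, J.-C.~Routier, and J.~W\"urtz.
Smallest Horn clause programs.
\emph{Journal of Logic Programming}, 27(3):227--267, 1996.

\bibitem{EFR26}
J.~Endrullis, M.~C.~F.~Ferreira, and F.~van Raamsdonk.
On the modularity of total termination.
arXiv:2612.24581, 2026.

\bibitem{FZ96}
M.~C.~F.~Ferreira and H.~Zantema.
Total termination of term rewriting.
\emph{Applicable Algebra in Engineering, Communication and Computing},
7(2):133--162, 1996.

\bibitem{JP77}
D.~H.~J.~de Jongh and R.~Parikh.
Well-partial orderings and hierarchies.
\emph{Indagationes Mathematicae}, 39:195--207, 1977.

\bibitem{L01}
I.~Lepper.
\emph{Simplification Orders in Term Rewriting: Derivation Lengths, Order
Types, and Computability}.
PhD thesis, Universit\"at M\"unster, 2001.

\bibitem{L04}
I.~Lepper.
Simply terminating rewrite systems with long derivations.
\emph{Archive for Mathematical Logic}, 43(1):1--18, 2004.

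\bibitem{Ll87}
J.~W.~Lloyd.
\emph{Foundations of Logic Programming}.
Springer, second edition, 1987.

\bibitem{MS97}
U.~Martin and E.~Scott.
The order types of termination orderings on monadic terms, strings and
multisets.
\emph{Journal of Symbolic Logic}, 62(2):624--635, 1997.

\bibitem{M09}
G.~Moser.
\emph{Proof Theory at Work: Complexity Analysis of Term Rewrite Systems}.
Habilitation thesis, University of Innsbruck, 2009. arXiv:0907.5527.

\bibitem{RW93}
M.~Rathjen and A.~Weiermann.
Proof-theoretic investigations on Kruskal's theorem.
\emph{Annals of Pure and Applied Logic}, 60(1):49--88, 1993.

\bibitem{S79}
D.~Schmidt.
\emph{Well-Partial Orderings and Their Maximal Order Types}.
Habilitationsschrift, Universit\"at Heidelberg, 1979.

\bibitem{T77}
S.-\AA.~T\"arnlund.
Horn clause computability.
\emph{BIT}, 17(2):215--226, 1977.

\bibitem{T98}
H.~Touzet.
Encoding the Hydra battle as a rewrite system.
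In \emph{Proc.\ 23rd MFCS}, volume 1450 of \emph{LNCS}, pages 267--276,
1998.

\bibitem{T02}
H.~Touzet.
A characterisation of multiply recursive functions with Higman's lemma.
\emph{Information and Computation}, 178(2):534--544, 2002.

\bibitem{ZWM15}
H.~Zankl, S.~Winkler, and A.~Middeldorp.
Beyond polynomials and Peano arithmetic: automation of elementary and
ordinal interpretations.
\emph{Journal of Symbolic Computation}, 69:129--158, 2015.

\bibitem{Z94}
H.~Zantema.
Termination of term rewriting: interpretation and type elimination.
\emph{Journal of Symbolic Computation}, 17(1):23--50, 1994.

\bibitem{Z95}
H.~Zantema.
Total termination of term rewriting is undecidable.
\emph{Journal of Symbolic Computation}, 20(1):43--60, 1995.

\end{thebibliography}

\end{document}
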